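\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Xb}{\mathbf X}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Mean}{\mathfrak M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bragg peaks of substitution Delone sets]{Bragg peaks, the Meyer property and regular model sets for substitution Delone sets}
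\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a primitive substitution Delone set projects to a Meyer set in the linear span of its Bragg peaks. It is therefore a Meyer set exactly when its Bragg peaks span the whole space. No assumption of finite local complexity, representability by a tiling, or algebraicity of the expansion is needed. If the set is repetitive, it is pure point diffractive if and only if it is a regular model set. Both results extend to substitutions with overlaps. We also disprove a recent conjecture of Bandt and Meyer on such substitutions.
\end{abstract}

\maketitle

\section{Introduction}

One of the aims of the theory of aperiodic order is to read the geometry of a solid from its diffraction pattern. The solid is modelled by a {\em Delone set} $\Lam\subset\R^d$, a set which is uniformly discrete and relatively dense. Geometric order comes in several degrees. The set has {\em finite local complexity} (FLC) if $\Lam-\Lam$ is locally finite, and it is a {\em Meyer set} if $\Lam-\Lam$ is uniformly discrete. More special still are the {\em regular model sets}, which are cut and projected from a lattice through a window whose boundary has measure zero.

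Diffraction is described by a positive measure on $\R^d$, whose atoms are the {\em Bragg peaks}. The Bragg peaks of a Meyer set are relatively dense \cite{Str}, and a regular model set is {\em pure point diffractive}: its diffraction measure is atomic \cite{Hof,Schl}. Lagarias asked about the converse direction. His general question \cite[Problem 4.10]{Lag00}, whether a repetitive pure point diffractive set with FLC must be Meyer, has a negative answer \cite{KS}. His next question \cite[Problem 4.11]{Lag00} concerns {\em primitive substitution Delone sets}. Such a set is partitioned into Delone sets $\Lam_1,\dots,\Lam_m$ satisfying
\begin{equation}\label{sub}
\Lam_i=\bigcup_{j=1}^m\ \bigcup_{t\in\Dk_{ij}}(Q\Lam_j+t),\qquad i\le m,
\end{equation}
where $Q$ is an expansive linear map, the sets $\Dk_{ij}$ are finite, the matrix $(\#\Dk_{ij})$ is primitive, and the unions are disjoint.

Lee and Solomyak \cite{LS08} proved that such a set is Meyer if its Bragg peaks are relatively dense, provided that it has FLC and is {\em representable}, that is, comes from a substitution tiling. In \cite[Prop.~6.6]{LS19}, still for tilings, they replaced FLC by the assumption that the eigenvalues of $Q$ are algebraic integers. When the tiling has FLC and pure point dynamical spectrum, Lee \cite{Lee} showed that the $\Lam_i$ are inter model sets, a notion which leaves the measure of the boundary of the window open. Regularity was proved for lattice substitutions in \cite{LMS2} and for a class of unimodular diagonalizable expansions in \cite{LAL}. For nonperiodic Meyer substitution tilings with pure point dynamical spectrum it can also be obtained by combining \cite{BK} with \cite{BLM}.

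Here we remove the side conditions from the theorem of Lee and Solomyak, and we strengthen its conclusion. Their proof passes from Bragg peaks to eigenvalues of a dynamical system. That route is closed for non-representable sets, which can have relatively dense eigenvalues without being Meyer (Example~\ref{ex-eig}). We work instead with the finite clusters generated by a single point. A Littlewood--Paley estimate for these clusters shows that every Bragg peak $\alpha$ satisfies
\begin{equation}\label{sq}
\sum_{n\ge0}\|\ip{\alpha}{Q^nw}\|^2<\infty
\end{equation}
for every return vector $w$ in such a cluster, where $\|\cdot\|$ is the distance to the nearest integer. The criterion of \cite{Sol} used in \cite{LS08} says that the terms tend to zero. Summability lets us apply a theorem of Pisot which yields algebraicity instead of assuming it. Square summability conditions of this kind are known for linearly recurrent Cantor systems \cite{CDHM}.

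We can now state the results. The diffraction may be computed along any van Hove sequence for which the autocorrelation exists; uniqueness is not required. A set of algebraic integers is a {\em Pisot family} if it contains all Galois conjugates of its elements that have modulus at least one.

\begin{theorem}\label{main1}
Let $\Lam\subset\R^d$ be a primitive substitution Delone set, and let $V$ be the linear span of its Bragg peaks.
\begin{itemize}
\item[(a)] The orthogonal projection of $\Lam$ to $V$ is a Meyer set in $V$, and $V$ contains every subspace with this property.
\item[(b)] The space $V$ is invariant under $Q^T$, and the eigenvalues of $Q^T|_V$ are algebraic integers forming a Pisot family.
\end{itemize}
In particular, $\Lam$ is a Meyer set if and only if its Bragg peaks span $\R^d$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\Lam$ be a primitive substitution Delone set. If $\Lam$ is pure point diffractive, then it is a Meyer set. If $\Lam$ is repetitive, then it is pure point diffractive if and only if it is a regular model set.
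\end{theorem}

In Theorem~\ref{main2} repetitivity and pure point diffraction are required only of $\Lam$. The sets $\Lam_i$ may have continuous spectrum.

\begin{theorem}\label{main3}
Theorems \ref{main1} and \ref{main2} remain true when the unions in \eqref{sub} are not disjoint, provided that the van Hove sequence is adapted to $Q$.
\end{theorem}

Adapted sequences are defined in Section~\ref{sec-diff}. They include the images of a ball centred at $0$ under powers of $Q$ and, if $Q$ is a similarity, all growing sequences of balls or cubes centred at $0$. So the proviso is immaterial when the autocorrelation is independent of the van Hove sequence. We do not know whether it can always be dropped.

Theorem~\ref{main3} covers the Delone solutions of $\Lam=\theta\Lam+F$, with $\theta>1$ and $F$ finite. Bandt and Meyer \cite{BaMe} conjectured that for such a solution $\theta$ is a Pisot number and $\Lam$ is a Meyer set, and they proved the first assertion for $\theta<2$. By our results, one non-zero Bragg peak suffices for the first assertion, and both hold exactly when the Bragg peaks span $\R^d$. In general both fail (Example~\ref{ex-BM}). Section~\ref{sec-ex} also shows that primitivity cannot be weakened to irreducibility, and that repetitivity is needed in Theorem~\ref{main2}.

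\section{Preliminaries}

\subsection{Substitution Delone multisets}

A {\em multiset} is a set $\Xb\subset\R^d\times\{1,\dots,m\}$ of coloured points. Its {\em colour classes} are $X_i=\{x:(x,i)\in\Xb\}$. Translations, and intersections with subsets of $\R^d$, act on the first coordinate. Two multisets {\em agree on} $F$ if their intersections with $F$ are equal. A linear map $Q$ is {\em expansive} if all its eigenvalues have modulus greater than one. Given such a map and finite sets $\Dk_{ij}$, put
\[
\Phi(x,j)=\{(Qx+t,i):\ i\le m,\ t\in\Dk_{ij}\},\qquad \Phi(\Xb)=\bigcup_{p\in\Xb}\Phi(p).
\]
Then $\Phi(\Xb+v)=\Phi(\Xb)+Qv$, and \eqref{sub} reads $\Phi(\Lb)=\Lb$.

\begin{defi}
A multiset $\Lb$ is a {\em self-affine Delone multiset} if $\Phi(\Lb)=\Lb$ and the sets $\Lam_i$ and $\Lam=\bigcup_i\Lam_i$ are Delone. It is a {\em substitution Delone multiset} if moreover the unions in \eqref{sub} are disjoint \cite{LW}. It is {\em primitive} if some power of $(\#\Dk_{ij})$ has positive entries.

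Let $A_1,\dots,A_m$ be the non-empty compact sets with $QA_j=\bigcup_i(\Dk_{ij}+A_i)$. A substitution Delone multiset is {\em representable} if the $A_j$ have non-empty interiors and the tiles $x+A_j$, $(x,j)\in\Lb$, cover $\R^d$ and have disjoint interiors.
\end{defi}

From now on $\Lb$ is a primitive self-affine Delone multiset. We fix a non-empty set $I$ of colours and study the Delone set
\[
Y=\bigcup_{i\in I}\Lam_i .
\]
{\em We assume that the classes $\Lam_i$, $i\in I$, are pairwise disjoint, or that $\Lb$ is representable.} The theorems of the introduction concern $Y=\Lam$. The set $Y$ is {\em repetitive} if, for every bounded $F$, the vectors $t$ for which $Y-t$ and $Y$ agree on $F$ are relatively dense.

Put $q=|\det Q|$. Fix $\kappa\in(0,1)$ and a closed ellipsoid $B$ centred at $0$ such that $Q^{-1}B\subset\kappa B$ and $Q^{-1}\Dk_{ij}\subset(1-\kappa)B$ for all $i,j$. We write $B_r=rB$ and $B_r(y)=y+rB$, and call these sets balls. Summing a geometric series gives $A_j\subset B$ and
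\begin{equation}\label{loc1}
\Phi^n(y,j)\ \text{ lies in }\ Q^nB_1(y).
\end{equation}
Consequently,
\begin{equation}\label{loc2}
\Xb,\Xb'\text{ agree on }B_{r+1}(y)\ \Longrightarrow\ \Phi^n(\Xb),\Phi^n(\Xb')\text{ agree on }Q^nB_r(y).
\end{equation}
A {\em supercluster} is a multiset $\Phi^N(p)$, where $N\ge0$ and $p$ is any coloured point. It is a translate of a subset of $\Lb$. Let $\Xi$ be the set of {\em return vectors}, that is, of differences between two points of the same colour in a supercluster.

We use Lebesgue's density theorem in the following form. If $O\subset\R^d$ is measurable, then for almost every $y\notin O$ and every $K>0$,
\begin{equation}\label{leb}
q^N\Vol\bigl(O\cap(y+Q^{-N}B_K)\bigr)\longrightarrow0\qquad(N\to\infty).
\end{equation}
The usual proof by Vitali's covering lemma applies, because the ellipsoids $Q^{-N}B_K$ are nested; see \cite[Ch.~I]{Stein}.

\subsection{Diffraction and dynamical spectra}\label{sec-diff}

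A sequence of bounded measurable sets $F_k$ is {\em van Hove} if $\Vol(\partial F_k+B_r)=o(\Vol F_k)$ for every $r$. It is {\em adapted} to $Q$ if there are $c>0$ and integers $N_k$ with $F_k\subset Q^{N_k}B$ and $\Vol F_k\ge cq^{N_k}$. For $h\ge0$ put
\[
\Mean(h)=\limsup_{k\to\infty}\frac1{\Vol F_k}\int_{F_k}h .
\]
Let $\delta_Y=\sum_{y\in Y}\delta_y$. We fix a van Hove sequence along which the {\em autocorrelation}
\[
\gamma=\lim_{k\to\infty}\frac1{\Vol F_k}\sum_{x,y\in Y\cap F_k}\delta_{x-y}
\]
exists as a vague limit. Every van Hove sequence has such a subsequence. {\em If the unions in \eqref{sub} are not disjoint, we assume that the sequence is adapted.} Densities are taken along it. The {\em diffraction measure} is the Fourier transform $\widehat\gamma$, and $\alpha$ is a {\em Bragg peak} of $Y$ if $\widehat\gamma(\{\alpha\})>0$. For continuous $\psi$ of compact support one has the standard identity (see \cite{Dw,Hof,LMS1})
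\begin{equation}\label{dw}
\lim_{k\to\infty}\frac1{\Vol F_k}\int_{F_k}|\delta_Y*\psi|^2=\int|\widehat\psi|^2\,d\widehat\gamma .
\end{equation}

All multisets below have the same separation constant as $\Lb$. A {\em local function} of radius $R$ is a bounded function $f$ on such multisets which depends only on $\Xb\cap B_R$, vanishes on the empty set, and for which $f_\Xb(x):=f(\Xb-x)$ is continuous in $x$. It is {\em additive} if $f_{\Xb\cup\Xb'}=f_\Xb+f_{\Xb'}$ for disjoint $\Xb,\Xb'\subset\Lb$.

Write $e(t)=e^{2\pi it}$. Fix a smooth function $\varphi\ge0$ supported in $B$, with $\varphi(0)>0$ and $\int\varphi=1$, and let $\varphi_n(x)=q^{-n}\varphi(Q^{-n}x)$. Given $f$ and $\alpha\in\R^d$, define
\[
g_{n,\Xb}(x)=\int\varphi_n(x-y)\,e(-\ip\alpha y)\,f_\Xb(y)\,dy .
\]
The value $g_{n,\Xb}(Q^ny)$ depends only on $\Xb\cap Q^nB_{R+1}(y)$, and
\begin{equation}\label{cov}
g_{n,\Xb+t}(x+t)=e(-\ip\alpha t)\,g_{n,\Xb}(x).
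\end{equation}

These averages detect Bragg peaks. Take
\begin{equation}\label{fdiff}
f_\Xb(x)=\sum_{y\in\bigcup_{i\in I}X_i}e(\ip\alpha{x-y})\,\varphi(x-y),
\end{equation}
which is additive if the classes $\Lam_i$, $i\in I$, are disjoint. Then
\begin{equation}\label{gdiff}
g_{n,\Lb}(x)=\sum_{y\in Y}e(-\ip\alpha y)\,(\varphi*\varphi_n)(x-y).
\end{equation}
By \eqref{dw}, the mean of $|g_{n,\Lb}|^2$ exists and equals
$\int|\widehat\varphi(\xi-\alpha)\,\widehat\varphi((Q^T)^n(\xi-\alpha))|^2\,d\widehat\gamma(\xi)$.
Hence, by dominated convergence,
\begin{equation}\label{bragg}
\inf_n\Mean(|g_{n,\Lb}|^2)=\lim_{n\to\infty}\Mean(|g_{n,\Lb}|^2)=\widehat\gamma(\{\alpha\}).
\end{equation}

They also detect eigenvalues. The {\em hull} $X_{\Lb}$ is the closure of the set of translates of $\Lb$ for vague convergence of the measures $\delta_{X_i}$. Let $\mu$ be a translation invariant probability measure on this compact space. A vector $\alpha$ is an {\em eigenvalue} of $(X_{\Lb},\mu)$ if some non-zero $h\in L^2(\mu)$ satisfies $h(\,\cdot-t)=e(\ip\alpha t)h$ for all $t$. If $f$ is a continuous local function with spectral measure $\sigma_f$, the spectral theorem gives in the same way
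\begin{equation}\label{eig}
\inf_n\int|g_{n,\Xb}(0)|^2\,d\mu(\Xb)=\lim_{n\to\infty}\int|g_{n,\Xb}(0)|^2\,d\mu(\Xb)=\sigma_f(\{\alpha\}).
\end{equation}
Such $f$ are dense in $C(X_{\Lb})$ by the Stone--Weierstrass theorem. So $\alpha$ is an eigenvalue if and only if \eqref{eig} is positive for one of them.

\subsection{Meyer sets and model sets}

We need the following theorem of Meyer, combined with the equivalence of definitions due to Lagarias.

\begin{theorem}[\cite{Mey,Lag96}; see \cite{Moo}]\label{meyer}
If $Z$ is a Meyer set in a Euclidean space $V'$, then the set of $\beta\in V'$ such that $|e(\ip\beta z)-1|\le1/2$ for all $z\in Z$ is relatively dense in $V'$.
\end{theorem}

A {\em cut and project scheme} consists of a subgroup $L\subset\R^d$, a locally compact abelian group $H$, and a homomorphism $x\mapsto x^*$ from $L$ to $H$ with dense image, whose graph is discrete and cocompact in $\R^d\times H$. For $W\subset H$ let $L(W)=\{x\in L:x^*\in W\}$. This is a {\em regular model set} if $W$ is relatively compact, has non-empty interior, and its boundary has Haar measure zero. With a suitable normalization of the Haar measure $m_H$, every relatively compact $W$ satisfies
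\begin{equation}\label{ud}
m_H(W^\circ)\le\underline{\dens}\,L(W)\le\overline{\dens}\,L(W)\le m_H(\overline W)
\end{equation}
along every van Hove sequence; see \cite{HR}. Regular model sets are pure point diffractive along every van Hove sequence \cite{Hof,Schl}.

\section{Linear recurrences and digit expansions}

The first lemma is Pisot's theorem \cite{Pis}. We recall its short proof, following \cite[Ch.~I]{Sal}, in the form needed here.

\begin{lemma}\label{pisot}
Let $u_n=\sum_{i=1}^rP_i(n)\lambda_i^n$ be a real sequence, where the $P_i$ are non-zero polynomials and the $\lambda_i$ are distinct complex numbers with $|\lambda_i|>1$. If $\sum_n\|u_n\|^2<\infty$, then $\|u_n\|$ decays exponentially, and the $\lambda_i$ are algebraic integers forming a Pisot family.
\end{lemma}

\begin{proof}
The sequence satisfies a recurrence $u_n+c_1u_{n-1}+\dots+c_su_{n-s}=0$. Let $a_n$ be an integer nearest to $u_n$. Then $\eta_n=a_n+c_1a_{n-1}+\dots+c_sa_{n-s}$ is square summable. In the determinant $\Delta_N=\det(a_{i+j})_{0\le i,j\le N}$, column operations replace $a_{i+j}$ by $\eta_{i+j}$ for all $j\ge s$. Hadamard's inequality gives
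\[
|\Delta_N|\le C^{N}\prod_{j=s}^N\Bigl(\sum_{n\ge j}|\eta_n|^2\Bigr)^{1/2}\longrightarrow0 .
\]
So the integers $\Delta_N$ vanish for large $N$. By Kronecker's criterion $\sum a_nz^n$ is rational. By Fatou's lemma it equals $A(z)/D(z)$ with coprime $A,D\in\Z[z]$ and $D(0)=1$.

The rational function $\sum(u_n-a_n)z^n$ has coefficients tending to zero, so it has no pole in the closed unit disc. This gives the exponential decay. It also shows that the zeros of $D$ in that disc are exactly the $1/\lambda_i$. Thus the $\lambda_i$ are roots of a monic integer polynomial whose other roots have modulus less than one.
\end{proof}

For a linear map $A$ and a finite set $U$, let $\Sigma_A(U)$ be the set of all sums $\sum_{n=0}^NA^nu_n$ with $N\ge0$ and $u_n\in U$.

\begin{lemma}\label{dense}
If $A$ is an expansive map of a Euclidean space and $\Gamma$ is a lattice in it, then $\Sigma_A(\Gamma_0)$ is relatively dense for some finite $\Gamma_0\subset\Gamma$.
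\end{lemma}

\begin{proof}
Take a ball $D$ centred at $0$ such that $\Gamma+D$ is the whole space, and a finite $\Gamma_0\subset\Gamma$ with $AD\subset\Gamma_0+D$. Iteration gives $A^nD\subset\Sigma_A(\Gamma_0)+D$ for all $n\ge1$, and the sets $A^nD$ exhaust the space.
\end{proof}

The next proposition rests on the duality underlying Theorem~\ref{meyer}. We write $\pi_V$ for the orthogonal projection to a subspace $V$.

\begin{prop}\label{M0}
Let $V$ be a $Q^T$-invariant subspace with basis $\alpha_1,\dots,\alpha_s$. Let $U\subset\R^d$ be a finite set such that $\|\ip{\alpha_l}{Q^nu}\|$ decays exponentially for all $l\le s$ and $u\in U$. Then there are a symmetric set $M_0\supset\Sigma_Q(U)\cup\{0\}$ and $k\ge1$ such that
\[
QM_0\subset M_0,\qquad Q^k(M_0+M_0)\subset M_0,
\]
and $\pi_V(M_0+\dots+M_0+F)$ is uniformly discrete for any number of summands and any finite set $F$.
\end{prop}

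\begin{proof}
Let $\Gamma\subset V$ be the lattice generated by the $\alpha_l$. There is $\rho\in(0,1)$ with $\|\ip\beta{Q^nu}\|\le C|\beta|\rho^n$ for $\beta\in\Gamma$ and $u\in U$. Fix $\sigma\in(1,1/\rho)$. For a large integer $N$, let $\Omega\subset V$ consist of all finite sums
\[
\omega=\sum_{n\ge N}(Q^T)^n\beta_n,\qquad\beta_n\in\Gamma,\quad|\beta_n|\le\sigma^n .
\]
By Lemma~\ref{dense}, $\Omega$ is relatively dense in $V$ once $N$ is large. For $\omega\in\Omega$ and $x\in\Sigma_Q(U)$ we have, again for large $N$,
\[
\|\ip\omega x\|\le C\sum_{n\ge N}\sum_{n'\ge0}\sigma^n\rho^{n+n'}\le\tfrac14 .
\]
So $M_0=\{x\in\R^d:\|\ip\omega x\|\le1/4\text{ for all }\omega\in\Omega\}$ contains $\Sigma_Q(U)$.

Since $Q^T\Omega\subset\Omega$, we have $QM_0\subset M_0$. If $\sigma^k\ge2$, then also $2(Q^T)^k\Omega\subset\Omega$. For $x\in M_0$ and $\omega\in\Omega$, the number $t=\ip\omega{Q^kx}$ therefore satisfies $\|t\|\le1/4$ and $\|2t\|\le1/4$. Hence $\|t\|\le1/8$, which proves $Q^k(M_0+M_0)\subset M_0$.

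Let every point of $V$ be within distance $R_0$ of $\Omega$. If $x\in M_0$ and $\pi_Vx\ne0$, choose $\xi\in V$ with $\ip\xi x=1/2$, and $\omega\in\Omega$ with $|\omega-\xi|\le R_0$. This gives $R_0|\pi_Vx|\ge1/4$, so $0$ is isolated in $\pi_VM_0$. The sum of $2^j$ copies of $M_0$ lies in $Q^{-jk}M_0$, and $Q$ induces an invertible map of $\R^d/V^\perp$. So $0$ is isolated in the projection of every sum of copies of $M_0$. By symmetry all these projections are uniformly discrete. Finally, the difference set of $\pi_V(M_0+\dots+M_0+F)$ is a finite union of translates of such a projection, so $0$ is isolated in it too.
\end{proof}

\section{Proof of the Meyer property}

Let $E$ be the set of $\alpha\in\R^d$ which satisfy \eqref{sq} for all $w\in\Xi$. It is a group, and $Q^TE\subset E$. From now on $V$ denotes the linear span of $E$. We shall see that this is the space of Theorem~\ref{main1}.

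We first show that Bragg peaks lie in $E$. The following lemma takes the place of FLC. The device of a maximal cluster is borrowed from the study of separation conditions for self-similar sets \cite{Sch,FL}.

\begin{lemma}\label{sat}
For each $r>0$ there are a finite multiset $\Cb$ in $B_r$, an integer $l_1$ and vectors $y_1,\dots,y_m$ such that
\begin{itemize}
\item[(i)] $\Cb+y_j\subset\Phi^{l_1}(0,j)$ for every $j$;
\item[(ii)] a supercluster containing $\Cb+y$ agrees with $\Cb+y$ on $B_r(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $\#(\Xb\cap B_r)$ are bounded as $\Xb$ ranges over superclusters. Let $\Cb=\Xb\cap B_r$ attain the maximum. Translates of superclusters are superclusters, so (ii) holds. If $\Xb=\Phi^N(z,i)$, choose $k$ such that every $\Phi^k(0,j)$ contains a point of colour $i$. Then (i) holds with $l_1=N+k$.
\end{proof}

\begin{prop}\label{key}
Let $f$ be a local function, $\alpha\in\R^d$ and $w\in\Xi$. There are $l_1$, $l$ and $C$ such that, with
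\[
\varepsilon_n=|e(\ip\alpha{Q^{n+l_1}w})-1|^2,
\]
every supercluster $\Xb=\Phi^N(p)$ with $N\ge l$ satisfies
\[
\sum_{n=0}^{N-l}\varepsilon_n\int|g_{n,\Xb}|^2\le Cq^N .
\]
\end{prop}

\begin{proof}
Let $R$ be the radius of $f$. Apply Lemma~\ref{sat} with $r=R+2$, and put $w'=Q^{l_1}w$. By primitivity, there is $l_2$ such that every $\Phi^{l_2}(0,j)$ contains two points of the same colour differing by $w$. With $l=l_1+l_2$, every $\Phi^l(0,j)$ then contains $\Cb+b_j$ and $\Cb+b_j+w'$ for some $b_j$. Constants below are independent of $n$, $N$, $p$ and $y$.

Fix $n\le N-l$ and put $h(y)=g_{n,\Xb}(Q^ny)$. This is a smooth function of compact support. Suppose that $h(y)\ne0$. Then $\Xb$ meets $Q^nB_{R+1}(y)$. By \eqref{loc1} there is $(z,j)\in\Phi^{N-n-l}(p)$ with $Q^lz-y\in Q^lB+B_{R+1}$. Put $u=Q^lz+b_j$. Both $u$ and $u+w'$ lie in $B_K(y)$ for a constant $K$.

The supercluster $\Xb'=\Phi^{N-n}(p)$ contains $\Cb+u$ and $\Cb+u+w'$. By Lemma~\ref{sat}(ii), $\Xb'$ and $\Xb'+w'$ agree on $B_{R+2}(u+w')$. By \eqref{loc2}, $\Xb$ and $\Xb+Q^nw'$ agree on $Q^nB_{R+1}(u+w')$. Now \eqref{cov} gives
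\[
h(u+w')=e(-\ip\alpha{Q^nw'})\,h(u).
\]
It follows that
\[
\varepsilon_n^{1/2}|h(y)|\le|h(u+w')-h(u)|+2|h(y)-h(u)|\le C\sup_{B_K(y)}|\nabla h| .
\]
The inequality between the outer terms is trivial if $h(y)=0$. By Sobolev's inequality, the square of the supremum is at most $C\sum_{1\le|\nu|\le d+1}\int_{B_K(y)}|\partial^\nu h|^2$. Integrating in $y$ and using Plancherel's theorem, we obtain
\[
\varepsilon_n\int|h|^2\le C\int|\eta|^2(1+|\eta|)^{2d}\,|\widehat h(\eta)|^2\,d\eta .
\]
The Fourier transform of $g_{n,\Xb}$ is $\widehat\varphi((Q^T)^n\xi)\,\widehat{f_\Xb}(\xi+\alpha)$. So a change of variables yields
\begin{equation}\label{LP}
\varepsilon_n\int|g_{n,\Xb}|^2\le C\int\Psi((Q^T)^n\xi)\,|\widehat{f_\Xb}(\xi+\alpha)|^2\,d\xi,
\end{equation}
where $\Psi(\eta)=|\eta|^2(1+|\eta|)^{2d}|\widehat\varphi(\eta)|^2\le C\min(|\eta|,|\eta|^{-1})$.

In a suitable norm $Q^T$ stretches every vector by a factor at least $1/\kappa$. Hence $\sum_n\Psi((Q^T)^n\xi)$ is bounded uniformly in $\xi$. The sum of \eqref{LP} over $n$ is therefore at most $C\int|f_\Xb|^2$. This is $O(q^N)$, because $f_\Xb$ is bounded and is supported in a translate of $Q^NB_{R+1}$.
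\end{proof}

To pass from superclusters to $\Lb$ in the presence of overlaps, we show that partial overlaps are rare.

\begin{lemma}\label{dich}
Let $p,p'$ be coloured points and $K>0$. For almost every $y\in\R^d$, the multisets $\Phi^N(p)\cap B_K(Q^Ny)$ and $\Phi^N(p')\cap B_K(Q^Ny)$ are equal or disjoint for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $O$ be the open set of those $y$ for which $\Phi^N(p)$ and $\Phi^N(p')$ agree on $B_2(Q^Ny)$ for some $N$. For $y\in O$ the two multisets of the statement are eventually equal, by \eqref{loc2}.

Suppose that they have a common point $(x,j)$ for some $y$ and $N$. Apply Lemma~\ref{sat} with $r=3$, and put $u=Q^{l_1}x+y_j$. Both $\Phi^{N+l_1}(p)$ and $\Phi^{N+l_1}(p')$ contain $\Cb+u$, so they agree on $B_3(u)$. Thus $O$ contains $Q^{-N-l_1}B_1(u)$. This set has volume $q^{-N-l_1}\Vol B$ and lies in $y+Q^{-N}B_{K'}$, with $K'$ independent of $N$. By \eqref{leb}, for almost every $y\notin O$ this happens for only finitely many $N$.
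\end{proof}

\begin{prop}\label{transfer}
Keep the notation of Proposition~\ref{key}, and put $\Theta_\Xb=\sum_{n=0}^{n_1}\varepsilon_n|g_{n,\Xb}|^2$. Then $\Mean(\Theta_{\Lb})$ is bounded independently of $n_1$ in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is additive and the unions in \eqref{sub} are disjoint;
\item[(b)] $f$ is additive and the van Hove sequence is adapted;
\item[(c)] $\Lb$ is representable.
\end{itemize}
In cases {\rm(a)} and {\rm(c)} one bound serves for all van Hove sequences.
\end{prop}

\begin{proof}
Fix $n_1$, and choose $K$ with $Q^{n_1}B_{R+1}\subset B_K$. For $n\le n_1$ the value $g_{n,\Xb}(x)$ depends only on $\Xb\cap B_K(x)$. The function $\Theta_{\Lb}$ is bounded. Constants $C$ below are independent of $n_1$ and $N$.

Let $N\ge n_1+l$ and $p=(y,j)\in\Lb$. By Proposition~\ref{key}, $\Theta_{\Phi^N(p)}$ has integral at most $Cq^N$. It is supported in $Q^NB_{R+2}(y)$. These sets have volume $q^N\Vol B_{R+2}$ and overlap with multiplicity at most $C$. By the van Hove property, at most $Cq^{-N}\Vol F_k$ of them meet $F_k$ when $k$ is large. Hence
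\[
S_N:=\sum_{p\in\Lb}\Theta_{\Phi^N(p)}\quad\text{satisfies}\quad\Mean(S_N)\le C .
\]

(a) Here $\Lb$ is the disjoint union of the $\Phi^N(p)$, $p\in\Lb$. So $g_{n,\Lb}=\sum_pg_{n,\Phi^N(p)}$, with at most $C$ non-zero terms at each point. The Cauchy--Schwarz inequality gives $\Theta_{\Lb}\le CS_N$.

(b) Let $\Pb=\Lb\cap B_3$. By \eqref{loc2}, $\Lb$ agrees with $\bigcup_{p\in\Pb}\Phi^N(p)$ on $Q^NB_2$. For large $N$ the latter set contains $B_K(x)$ for all $x\in Q^NB$. By Lemma~\ref{dich}, for all $x\in Q^NB$ outside a set of volume $o(q^N)$, the multisets $\Phi^N(p)\cap B_K(x)$, $p\in\Pb$, are pairwise equal or disjoint. For such $x$, the multiset $\Lb\cap B_K(x)$ is a disjoint union of some of them. Additivity then gives $\Theta_{\Lb}(x)\le\#\Pb\sum_{p\in\Pb}\Theta_{\Phi^N(p)}(x)$. Therefore
\[
\int_{Q^NB}\Theta_{\Lb}\le Cq^N+o(q^N),
\]
which proves the claim for adapted sequences.

(c) Every $z\in A_j$ lies in a subtile $Q^{-N}(t+A_i)\subset A_j$, and this subtile is contained in $z+Q^{-N}B_2$. So \eqref{leb}, applied to $O=A_j^\circ$, shows that $\Vol\partial A_j=0$. Call $x$ good if $B_{K+1}(x)\subset Q^N(y+A_j)$ for some $p=(y,j)\in\Lb$. It follows that the upper mean of the indicator function of the remaining points tends to zero as $N\to\infty$.

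Let $x$ be good and $(z,i)\in\Lb\cap B_K(x)$. Then $z+A_i\subset Q^N(y+A_j)$. On the other hand $(z,i)\in\Phi^N(y',j')$ for some $(y',j')\in\Lb$, and so $z+A_i\subset Q^N(y'+A_{j'})$. Since tiles have disjoint interiors, $(y',j')=p$. Thus $\Lb$ agrees with $\Phi^N(p)$ on $B_K(x)$, and $\Theta_{\Lb}(x)\le S_N(x)$. Let $N\to\infty$.
\end{proof}

\begin{cor}\label{inE}
Every Bragg peak of $Y$ lies in $E$. If $\Lb$ is representable, so does every eigenvalue of $(X_{\Lb},\mu)$, for every invariant probability measure $\mu$.
\end{cor}

\begin{proof}
Fix $w\in\Xi$. As $|e(t)-1|\ge4\|t\|$, it suffices to prove $\sum\varepsilon_n<\infty$. For a Bragg peak $\alpha$ take $f$ from \eqref{fdiff}. By our standing assumptions, one of the cases of Proposition~\ref{transfer} applies. With \eqref{bragg} it gives $\widehat\gamma(\{\alpha\})\sum_{n\le n_1}\varepsilon_n\le C$ for all $n_1$.

For an eigenvalue $\alpha$ take a continuous local function $f$ with $\sigma_f(\{\alpha\})>0$. The function $\Xb\mapsto\Theta_\Xb(0)$ is continuous on the hull, and $\Theta_{\Xb-x}(0)=\Theta_\Xb(x)$. Since $\mu$ is invariant and the orbit of $\Lb$ is dense,
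\[
\int\Theta_\Xb(0)\,d\mu(\Xb)\le\sup_z\frac1{\Vol B_k}\int_{B_k(z)}\Theta_{\Lb}\qquad\text{for every }k .
\]
Every sequence $B_k(z_k)$ is van Hove. So Proposition~\ref{transfer}(c) bounds the left side independently of $n_1$, and \eqref{eig} completes the proof.
\end{proof}

We now turn to the geometry of $V$. Let $\langle\Xi\rangle$ be the group generated by $\Xi$. Since $Q\Xi\subset\Xi$, this group is $Q$-invariant.

\begin{prop}\label{proj}
The eigenvalues of $Q^T|_V$ are algebraic integers forming a Pisot family. There is a set $M_0$ with the properties in Proposition~\ref{M0} such that $M_0\cap\langle\Xi\rangle$ is relatively dense in $\R^d$ and $\Lam\subset M_0+F$ for a finite set $F$. In particular, $\pi_V\Lam$ is a Meyer set in $V$.
\end{prop}

\begin{proof}
First, $\Xi$ spans $\R^d$. Indeed, for every $n$ the multiset $\Lb\cap Q^nB$ is covered by the superclusters $\Phi^n(p)$, $p\in\Lb\cap B_2$. A linear functional vanishing on $\Xi$ therefore takes at most $\#(\Lb\cap B_2)$ values on the Delone set $\Lam_1$, so it is zero.

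Choose a basis $\alpha_1,\dots,\alpha_s$ of $V$ in $E$. Lemma~\ref{pisot} applies to each sequence $\ip{(Q^T)^n\alpha_l}w$, $w\in\Xi$. The numbers $\lambda_i$ occurring in these sequences are eigenvalues of $Q^T|_V$. Every eigenvalue occurs, because a polynomial annihilating all the sequences annihilates $Q^T|_V$. This proves the first assertion. Multiplying powers of minimal polynomials, we find $P\in\Z[z]$ such that $P(Q^T)$ vanishes on $V$ and no root of $P$ is zero or a root of unity.

Let $\Lk$ be the set of $x\in\R^d$ for which there is an integer $b\ge1$ such that all the sequences $\|b\ip{\alpha_l}{Q^nx}\|$ decay exponentially. It is a $Q$-invariant vector space over $\Q$. It contains $\Xi$, by Lemma~\ref{pisot}, and it contains $V^\perp\supset P(Q)\R^d$. By B\'ezout's identity,
\begin{equation}\label{inv}
Q\text{ and }\mathrm{Id}-Q^n\ (n\ge1)\text{ act invertibly on }\R^d/\Lk .
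\end{equation}
Write $x\equiv x'$ if $x-x'\in\Lk$.

By primitivity there are $k\ge1$ and $z_1\in\R^d$ with $(z_1,1)\in\Phi^k(z_1,1)$. We claim that in $\Xb=\bigcup_n\Phi^n(z_1,1)$ any two points of the same colour are congruent. Let $(x,1)\in\Phi^n(z_1,1)$ with $n\ge1$. Write $x=Q^nz_1+t$, and define $z'$ by $z'=Q^nz'+t$. Then $(z',1)\in\Phi^n(z',1)$. So both $(\mathrm{Id}-Q^{kn})z_1$ and $(\mathrm{Id}-Q^{kn})z'$ are points of colour $1$ in $\Phi^{kn}(0,1)$. Their difference lies in $\Xi$, and \eqref{inv} gives $z'\equiv z_1$. Hence $x=z'+Q^n(z_1-z')\equiv z_1$. If now $x,x'\in X_i$, choose $n$ and $t$ with $(t,1)\in\Phi^n(0,i)$. Then $Q^nx+t\equiv z_1\equiv Q^nx'+t$, and the claim follows from \eqref{inv}.

Pick $z_i\in X_i$ for the other colours. By the claim, the finite set
\[
U_0=\{Qz_j+t-z_i:\ i,j\le m,\ t\in\Dk_{ij}\}
\]
lies in $\Lk$. If $(x,i)\in\Phi(y,j)$, then
\begin{equation}\label{step}
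x-z_i\in Q(y-z_j)+U_0 .
\end{equation}
Each point of $\Lb$ has an infinite sequence of successive $\Phi$-preimages in $\Lb$. By \eqref{loc1} this sequence eventually stays in the finite set $\Lb\cap B_2$. So it contains a point $(y,j)\in\Lb\cap B_2$ with $(y,j)\in\Phi^n(y,j)$ for some $n\ge1$. For such a point \eqref{step} gives $(\mathrm{Id}-Q^n)(y-z_j)\in\Lk$, whence $y-z_j\in\Lk$. Let $U_1$ be the finite set of these vectors $y-z_j$.

By Lemma~\ref{dense} there is a finite $U_2\subset\langle\Xi\rangle$ with $\Sigma_Q(U_2)$ relatively dense. Put $U=U_0\cup U_1\cup U_2\subset\Lk$. By \eqref{step}, $\Lam_i\subset z_i+\Sigma_Q(U)$. After multiplying the $\alpha_l$ by a common integer, we can apply Proposition~\ref{M0} to $U$. This gives $M_0$, with $F=\{z_1,\dots,z_m\}$. Finally, $\pi_V\Lam$ is relatively dense in $V$, and its difference set lies in the uniformly discrete set $\pi_V(M_0+M_0+F-F)$.
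\end{proof}

\begin{theorem}\label{full}
The Bragg peaks of $Y$ form a relatively dense subset of $V$. If $\Lb$ is representable, so do the eigenvalues of $(X_{\Lb},\mu)$, for every invariant probability measure $\mu$. The set $\pi_V\Lam$ is Meyer in $V$, and every subspace $V'$ for which $\pi_{V'}\Lam$ is Meyer in $V'$ is contained in $V$.
\end{theorem}

\begin{proof}
Let $\pi_{V'}\Lam$ be Meyer in $V'$. By Theorem~\ref{meyer}, the vectors $\alpha\in V'$ with $\operatorname{Re}e(\ip\alpha x)\ge1/2$ for all $x\in\Lam$ are relatively dense in $V'$. For such $\alpha$, \eqref{gdiff} gives $|g_{n,\Lb}|\ge\frac12\delta_Y*\varphi*\varphi_n$. There are $r,c>0$ such that, for large $n$, we have $\varphi*\varphi_n\ge cq^{-n}$ on $Q^nB_r$, and every translate of $Q^nB_r$ contains at least $cq^n$ points of $Y$. So $|g_{n,\Lb}|\ge c^2/2$ everywhere.

By \eqref{bragg}, $\alpha$ is a Bragg peak. The same bound for a single colour class passes to the hull by continuity, so $\alpha$ is also an eigenvalue, by \eqref{eig}. Corollary~\ref{inE} now gives $V'\subset V$. By Proposition~\ref{proj} we may take $V'=V$, and with Corollary~\ref{inE} this proves the other assertions.
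\end{proof}

\begin{cor}\label{pp}
If $Y$ is pure point diffractive, then $V=\R^d$ and $\Lam$ is a Meyer set.
\end{cor}

\begin{proof}
Otherwise take $t\ne0$ in $V^\perp$, shorter than half the separation constant of $Y$. Take a continuous $\psi\ne0$ with support so small that $\delta_Y*\psi$ and $\delta_{Y+t}*\psi$ have disjoint supports and the translates of $\psi$ by $Y$ do not overlap. Then $|\delta_Y*\psi-\delta_{Y+t}*\psi|^2$ has positive mean. By \eqref{dw} this mean is $\int|1-e(\ip\xi t)|^2|\widehat\psi(\xi)|^2\,d\widehat\gamma(\xi)$, which is zero because $\widehat\gamma$ is carried by $V$.
\end{proof}

Proposition~\ref{proj}, Theorem~\ref{full} and Corollary~\ref{pp} prove Theorem~\ref{main1} and the first assertion of Theorem~\ref{main2}, with or without overlaps.

\section{Regular model sets}

Since regular model sets are pure point diffractive, the following result completes the proofs of Theorems \ref{main2} and \ref{main3}.

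\begin{theorem}\label{model}
If $Y$ is repetitive and pure point diffractive, then it is a regular model set.
\end{theorem}

Assume these hypotheses throughout the section. By Corollary~\ref{pp}, $V=\R^d$. Take $M_0$ from Proposition~\ref{proj} and put $M=M_0\cap\langle\Xi\rangle$. This set is symmetric and relatively dense, it contains $0$, and
\begin{equation}\label{M}
QM\subset M,\qquad Q^kM+Q^kM\subset M .
\end{equation}
Every finite sum of copies of $\Lam$, $-\Lam$ and $M$ is uniformly discrete. Fix $R$ such that $\Lam+B_R=\R^d$.

\begin{lemma}\label{rep}
For every $r$ there is $r'$ with the following property. For all $n\ge0$ and $x,x'\in\R^d$ there is $t$ such that $Y-t$ agrees with $Y$ on $Q^nB_r(x)$ and $Q^nB_r(x)+t\subset Q^nB_{r'}(x')$.
\end{lemma}

\begin{proof}
Define the {\em type} of $z\in\Lam$ as $(\Lb-z)\cap B_{R+r+1}$. There are finitely many types. By \eqref{loc2}, the type of $z$ determines $(Y-Q^nz)\cap Q^nB_{R+r}$ for every $n$. Call a set of types {\em ample} if there are arbitrarily large balls in which every point of $\Lam$ has its type in this set. There are finitely many sets of types. So there is $r_1$ such that the types occurring in any ball $B_{r_1}(x')$ form an ample set.

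Fix $n$, $x$ and $x'$. By repetitivity, the points $x''$ for which $Y-Q^n(x''-x)$ agrees with $Y$ on $Q^nB_r(x)$ are relatively dense. By ampleness, one of them has a point $z\in\Lam\cap B_R(x'')$ of the same type as some $z'\in\Lam\cap B_{r_1}(x')$. Since $B_r(x'')\subset B_{R+r}(z)$, we can take $t=Q^n(x''-x+z'-z)$ and $r'=r_1+R+r$.
\end{proof}

The reduction to finitely many local configurations in the next lemma follows Lee's proof of algebraic coincidence \cite{Lee}.

\begin{lemma}\label{Zn}
The upper density of $Z_n=\bigcup_{v\in M}\bigl(Y\triangle(Y+Q^nv)\bigr)$ tends to zero.
\end{lemma}

\begin{proof}
Choose a continuous $\psi$ of compact support with $\int|\psi|^2=1$, whose translates by the points of $Y+M$ have disjoint supports. For $v\in M$, \eqref{dw} gives
\begin{equation}\label{onev}
\dens\bigl(Y\triangle(Y+Q^nv)\bigr)=\int|1-e(\ip\xi{Q^nv})|^2\,|\widehat\psi(\xi)|^2\,d\widehat\gamma(\xi)\longrightarrow0 .
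\end{equation}
The limit follows by dominated convergence, because $\widehat\gamma$ is carried by $E$ and $v\in\langle\Xi\rangle$.

For $z\in\Lam$ and $v\in M$ put
\[
Z_n(z,v)=\bigl((Y\triangle(Y+Q^nv))-Q^nz\bigr)\cap Q^nB_R .
\]
By \eqref{loc2} these sets are determined, for all $n$, by the pair $(\Lb-z)\cap B_{R+1}$, $(\Lb+v-z)\cap B_{R+1}$. There are finitely many such pairs, since $\Lam-\Lam+M$ is uniformly discrete. Let $(z_a,v_a)$, $1\le a\le a_0$, represent them.

Fix $a$, and choose $r$ with $B_R\cup B_R(-v_a)\subset B_r$. By Lemma~\ref{rep} with $x=z_a$, every translate of $Q^nB_{r'}$ contains at least $\#Z_n(z_a,v_a)$ points of $Y\triangle(Y+Q^nv_a)$. Averaging over the translates and using \eqref{onev}, we get $\#Z_n(z_a,v_a)=o(q^n)$. Finally,
\[
Z_n\subset Q^n\Lam+\bigcup_{a\le a_0}Z_n(z_a,v_a),
\]
and $Q^n\Lam$ has upper density $O(q^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
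We obtain the internal group by completion, as in \cite{BM}, using a variant of the $Q$-topology of \cite{Lee}. Let $L$ be the group generated by $Y\cup M$. By \eqref{M}, the sets $Q^nM$ form a base at $0$ for a group topology on $L$. It is Hausdorff, since $M$ is uniformly discrete and $Q$ is expansive. Let $H$ be the completion, and regard $L$ as a dense subgroup of $H$. Closures below are taken in $H$. Let $G_n$ be the interior of $\overline{Q^{n+k}M}$. It is a neighbourhood of $0$, and
\[
G_n\cap L\subset Q^{n+k}M+Q^{n+k}M\subset Q^nM .
\]

For each $n$, every point of $Y\cup M$ lies at bounded distance in $\R^d$ from a point of $Q^nM$. The difference belongs to the locally finite set $(Y\cup M)-M$. So finitely many translates of $Q^nM$ by elements of $L$ cover $Y\cup M$. Hence $\overline Y$ and $\overline M$ are compact, and $H$ is locally compact.

The diagonal copy of $L$ in $\R^d\times H$ is discrete, because $G_0\cap L\subset M$. It is also cocompact. Indeed, given $(y,h)$, choose $x\in L$ with $h-x\in\overline M$, and then $v\in M$ at bounded distance from $y-x$. Then $h-x-v$ lies in the compact set $\overline M+\overline M$. We thus have a cut and project scheme, in which $L(W)=L\cap W$.

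Consider the compact set $D=\overline Y\cap\overline{L\setminus Y}$, and let $x\in L\cap(D+G_n)$. Since $G_n$ is open, there are $y\in Y$ and $y'\in L\setminus Y$ such that $x-y$ and $x-y'$ lie in $G_n\cap L\subset Q^nM$. Now $x$ belongs to $Y+(x-y)$ and not to $Y+(x-y')$. So $x\in Z_n$, whether or not $x\in Y$. By \eqref{ud} and Lemma~\ref{Zn},
\[
m_H(D)\le m_H(D+G_n)\le\overline{\dens}\,Z_n\longrightarrow0 .
\]

Put $W=Y\cup(H\setminus\overline{L\setminus Y})$. Then $L\cap W=Y$. Since $L$ is dense, $\overline W=\overline Y$, and $\partial W\subset D$ has measure zero. By \eqref{ud}, $m_H(\overline W)\ge\overline{\dens}\,Y>0$, so $W$ has non-empty interior.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{example}[The conjecture of Bandt and Meyer fails]\label{ex-BM}
Take intervals $a$ and $b$ of lengths $1$ and $\sqrt2$, and the substitution
\[
a\mapsto aaabbb,\qquad b\mapsto aaabbbaaa .
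\]
It multiplies lengths by $\theta=3+3\sqrt2$. The tile $a$ with left endpoint $-1/(\theta-1)$ has $0$ in its interior and is the second tile of its own image. It therefore generates a fixed tiling of $\R$. Let $\Lam$ be the Delone set of left endpoints of its tiles, and let
\[
F=\{0,\,1,\,2,\,3,\,3+\sqrt2,\,3+2\sqrt2,\,\theta,\,\theta+1,\,\theta+2\}.
\]
If $x$ begins a tile $b$, then $\theta x+F$ consists of the nine left endpoints in its image. If $x$ begins a tile $a$, then $\theta x+F$ consists of the six left endpoints in its image and the first three in the image of the next tile. Hence $\Lam=\theta\Lam+F$. But $\theta$ is not a Pisot number, since $|3-3\sqrt2|>1$. By Theorem~\ref{main1}, $\Lam$ has no non-zero Bragg peak and is not a Meyer set.
\end{example}

\begin{example}[Eigenvalues cannot replace Bragg peaks]\label{ex-eig}
We interlace two sets with sliding columns, of the kind introduced by Kenyon \cite{Ken}. Define $b:\Z\to\Z$ by $b(0)=0$, $b(3n)=3b(n)$ and $b(3n\pm1)=1-3b(n)$. The sets $\Gamma_\pm=\{(n,k\pm\sqrt2\,b(n)):n,k\in\Z\}$ satisfy
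\[
\Gamma_\pm=\bigl(3\Gamma_\pm+\{0\}\times\{0,1,2\}\bigr)\cup\bigl(3\Gamma_\mp+\{-1,1\}\times(\{0,1,2\}\pm\sqrt2)\bigr),
\]
with disjoint unions. So $\Lam_1=\Gamma_+$ and $\Lam_2=\Gamma_-+(\frac12,0)$ form a primitive substitution Delone multiset. It does not have FLC, because $b(3n+1)-b(3n)=1-6b(n)$ and $b(3^k)=3^k$.

For $\Xb$ in the hull, choose $(x,y)\in X_1$ and $(x+\frac12,y')\in X_2$. The numbers $e(-x)$ and $e(-y-y')$ do not depend on these choices. They define continuous eigenfunctions with eigenvalues $(1,0)$ and $(0,2)$. The eigenvalues are thus relatively dense, although $\Lam$ is not Meyer. By Theorem~\ref{main1}, the Bragg peaks span exactly $\R\times\{0\}$.
\end{example}

\begin{example}[Irreducibility is not enough]
Let $Q=\operatorname{diag}(\sqrt2,2)$, $\Lam_1=\Z^2$ and $\Lam_2=Q\Lam_1+(0,\frac12)$. Then $\Lam_1=Q\Lam_2+\{0,1\}\times\{0,1,2,3\}$, so \eqref{sub} holds with disjoint unions and an irreducible matrix of period two. The Delone set $\Lam_1\cup\Lam_2$ is pure point diffractive, being a disjoint union of two fully periodic sets. It does not have FLC.
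\end{example}

\begin{example}[Repetitivity is needed]
Let $\Lam_1=\{0,2,4,\dots\}\cup\{-1,-3,\dots\}$ and $\Lam_2=(\Z\setminus\Lam_1)+\frac13$. This is a primitive substitution Delone multiset with $Q=3$, arising from $1\mapsto121$, $2\mapsto212$. The set $\Lam$ agrees with $2\Z+\{0,\frac43\}$ on the positive half-line, and with the translate of that set by $1$ on the negative half-line. So it is pure point diffractive. The averages of $e(x/2)$ over $x\in\Lam$ along the two half-lines are non-zero and opposite. For a regular model set such averages do not depend on the van Hove sequence \cite{Hof,Lenz}, so $\Lam$ is not a regular model set.
\end{example}

\end{document}
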